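\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathrm T}
\newcommand{\cd}{{c^\dagger}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of global exponential convergence\\
to variational traveling waves in cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Muratov and Novaga that
  front-like solutions of scalar reaction-diffusion equations in
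  infinite cylinders converge exponentially fast to the wave minimizing
  the exponentially weighted Ginzburg-Landau functional. The proof rests
  on a single time-independent inequality: for all functions with values
  in $[0,1]$, the functional is bounded by a constant times the squared
  norm of its gradient. No sub- or supersolutions are constructed, and
  the position of the front is not tracked. The argument also shows that
  one of the two non-degeneracy assumptions of the theorem can be
  dropped.
\end{abstract}

\section{Introduction}

On an unbounded domain, a solution of a reaction-diffusion equation often
loses all memory of its initial datum, except for a shift, and takes the
shape of a traveling front. The model case is the equation
$u_t=u_{xx}+f(u)$ on the line with a bistable nonlinearity. There,
convergence to the front goes back to Kanel' \cite{kanel}, and the
exponential rate to Fife and McLeod \cite{fm}. Rothe \cite{rothe} treated
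the ``pushed'' fronts of monostable equations.

The corresponding problem in higher dimensions is
\begin{equation}\label{pde}
  u_t=\Delta u+f(u,y),\qquad u(\cdot,0)=u_0,
\end{equation}
in a cylinder $\Sigma=\Omega\times\R\subset\R^n$, whose points are written
$x=(y,z)$. The cross-section $\Omega$ is a bounded connected open set of
class $C^2$. The connected components of $\partial\Omega$ are divided into
two groups, $\partial\Omega_\pm$ and $\partial\Omega_0$, either of which
may be empty, and one prescribes
\begin{equation}\label{bc}
  u=0\ \text{ on }\partial\Omega_\pm\times\R,\qquad
  \nu\cdot\nabla u=0\ \text{ on }\partial\Omega_0\times\R .
\end{equation}
A traveling wave of speed $c>0$ is a solution of the form
$\bar u(y,z-ct)$. Its profile satisfies \eqref{bc} and
\begin{equation}\label{trav}
  \Delta\bar u+c\bar u_z+f(\bar u,y)=0 .
\end{equation}
For the existence of such waves see \cite{bn,mn08}, and for convergence
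to them see \cite{roq}.

Equation \eqref{trav} may have many solutions. Muratov and Novaga
\cite{mn12} proved that one of them, the minimizer of an exponentially
weighted energy, attracts at an exponential rate all solutions whose
initial data are front-like and decay fast enough. Their proof first
establishes local stability, by combining specially constructed barriers
with an equation for the position of the front, and then shows that each
solution enters the region of local stability. We show here that both
stages can be replaced by one inequality for the energy, which holds
globally and follows from a compactness argument.

The plan of the paper is the following. In Sec.~\ref{s:main} we state the
theorem and compare our proof with earlier work. Sec.~\ref{s:pre} contains
the hypotheses, the quoted background results and a rigidity lemma for
\eqref{trav}. The inequality is proved in Sec.~\ref{s:ineq}, and the
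theorem is deduced from it in Sec.~\ref{s:proof}.

\paragraph{Some notation.} We write $L^2_c(\Sigma)$, $H^1_c(\Sigma)$ and
$H^2_c(\Sigma)$ for the Lebesgue and Sobolev spaces built on the measure
$e^{cz}dx$. The symbols $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ and
$\dist$ refer to $L^2_c(\Sigma)$. We let $\cH$ be the space of functions
in $H^1_c(\Sigma)$ that vanish on $\partial\Omega_\pm\times\R$, and $\cD$
the space of functions in $H^2_c(\Sigma)$ that satisfy \eqref{bc}. The
shift $\TT_Ru(y,z)=u(y,z-R)$ multiplies each of these norms by
$e^{cR/2}$. We set $s_\pm=\max(\pm s,0)$, and we often omit the argument
$y$ of $f$ and $V$. The letter $C$ denotes positive constants that may
vary between occurrences.

\section{Variational formulation and main result}\label{s:main}

As observed by Heinze \cite{heinze} (see also \cite{fm,m04,lmn}),
\eqref{trav} is the Euler-Lagrange equation of the functional
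\begin{equation}\label{Phi}
  \Phi_c[u]=\int_\Sigma e^{cz}\Big(\frac12|\nabla u|^2+V(u,y)\Big)dx,
  \qquad V(u,y)=-\int_0^uf(s,y)\,ds,
\end{equation}
defined for $u\in\cH$. Under the hypotheses listed in Sec.~\ref{s:pre},
there is a speed $\cd$ for which this functional has a non-trivial
minimizer $\bar u$. The minimizer connects a state $v(y)>0$ at
$z=-\infty$ with zero at $z=+\infty$. The result we prove is
\cite[Theorem 1]{mn12}, without the continuity and Lipschitz conditions
imposed there on $u_0$.

\begin{Theorem}\label{t:main}
  Let (H1)--(H3) and (N1)--(N2) hold, and let $\cd$, $\bar u$, $v$ be
  given by Theorem \ref{t:min}. There are $\alpha>0$ and $\sigma>0$ with
  the following property. Suppose that $u_0\in L^2_\cd(\Sigma)$,
  $0\le u_0\le1$, and
  \begin{equation}\label{front}
    \liminf_{z\to-\infty}u_0(\cdot,z)\ge v-\alpha
    \qquad\text{uniformly in }\Omega .
  \end{equation}
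  Then there is $R_\infty\in\R$ such that, for each $t_0>0$, the solution
  of \eqref{pde} and \eqref{bc} satisfies
  \begin{equation}\label{conv}
    \|\TT_{R_\infty-\cd t}\,u(\cdot,t)-\bar u\|_{H^2_\cd(\Sigma)}
    \le Ce^{-\sigma t}\qquad\text{for all }t\ge t_0,
  \end{equation}
  with $C$ independent of $t$.
\end{Theorem}

Hypothesis (N1) is in fact superfluous; see Remark \ref{r:N1}. Also,
\eqref{front} is used only at the very end of the proof, to show that the
limit is not zero. We therefore obtain at the same time:

\begin{Corollary}\label{c:all}
  If \eqref{front} is omitted from Theorem \ref{t:main}, then
  $\TT_{-\cd t}\,u(\cdot,t)$ still converges in $H^2_\cd(\Sigma)$ at the
  rate $e^{-\sigma t}$, either to a translate of $\bar u$ or to zero.
\end{Corollary}

The proof in \cite{mn12} is the only earlier one we know in this
generality. We keep three of its ingredients: the projection onto the
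nearest translate of $\bar u$, the energy relative to $v$, and the
spectral gap \cite[Lemma 4.1]{mn12}, which is proved again below. We do
not need the variational problem for the speed of fronts invading $v$, the
barriers built from constrained minimizers, the equation for the front
position and its continuation argument, or the separate proof that orbits
are compact. No result of \cite{mn12} is assumed. The only fact about
traveling waves that we quote for Theorem \ref{t:main} is Theorem
\ref{t:min}, which defines the objects in its statement.

On the line, variational proofs of convergence to fronts are due to Gallay
and Risler \cite{gr}, Risler \cite{risler}, and Oliver-Bonafoux and Risler
\cite{obr}. In \cite{gr} the dissipation is bounded below by the energy up
to an error depending on the position of the front, and the exponential
rate is then obtained from the local theory of Sattinger
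\cite{sattinger}. Our inequality has no error term. Deducing convergence
from such an inequality is the classical method of \L ojasiewicz
\cite{loj}, Polyak \cite{polyak} and Simon \cite{simon}. Proving it by
compactness and a spectral gap follows the scheme of Bianchi and Egnell
\cite{be}. Estimates of the distance to a family of equilibria by the
residual of the equation have been applied to parabolic flows by Ciraolo,
Figalli and Maggi \cite{cfm} and by Restrepo \cite{restrepo}, among
others. What is particular to our setting is that a shift in $z$ rescales
all norms. This lets us normalize the distance to the minimizers to be
one, so that no smallness assumption is needed.

\section{Preliminaries}\label{s:pre}

The assumptions are those of \cite{mn12}. The function
$f:[0,1]\times\overline\Omega\to\R$ satisfies:
\begin{description}
\item[(H1)] $f(0,y)=0$ and $f(1,y)\le0$ for all $y\in\Omega$.
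\item[(H2)] $f$ and $f_u$ belong to
  $C^{0,\gamma}([0,1]\times\overline\Omega)$ for some $\gamma\in(0,1)$.
\end{description}
We extend $f$ by $f(0,y)$ for $u<0$ and by $f(1,y)$ for $u>1$. It is then
Lipschitz in $u\in\R$, with constant $L=\max|f_u|$. (In \cite{mn12} the
extension is by zero. With either choice, truncating $u$ to $[0,1]$
strictly lowers $\Phi_c$ unless $0\le u\le1$, so the minimizers are the
same.) For $b:\Omega\to[0,1]$ put
\[
  \lambda(b)=\min\Big\{\int_\Omega\big(|\nabla_y\psi|^2
  -f_u(b,y)\psi^2\big)dy:\ \psi\in H^1(\Omega),\
  \psi|_{\partial\Omega_\pm}=0,\ \int_\Omega\psi^2dy=1\Big\}.
\]
\begin{description}
\item[(H3)] For some $c_0>0$ with $c_0^2+4\lambda(0)>0$ there is
  $u\not\equiv0$ in $H^1_{c_0}(\Sigma)$, vanishing on
  $\partial\Omega_\pm\times\R$, with $\Phi_{c_0}[u]\le0$.
\end{description}

The following existence result is \cite[Theorem 3.3]{mn08}; for the $H^2$
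bound see \cite[Proposition 3.3]{lmn}.

\begin{Theorem}\label{t:min}
  Under (H1)--(H3) there is a unique $c=\cd\ge c_0$ for which $\Phi_c$ has
  a non-trivial minimizer $\bar u$ in $\cH$. The minimizer is unique up to
  translations, lies in $\cD\cap C^2(\Sigma)\cap C^1(\overline\Sigma)$,
  and solves \eqref{trav}. Moreover, $0<\bar u<1$ and $\bar u_z<0$ in
  $\Sigma$, and in $C^1(\overline\Omega)$ we have $\bar u(\cdot,z)\to0$ as
  $z\to+\infty$ and $\bar u(\cdot,z)\to v$ as $z\to-\infty$, where
  $v=v(y)$ solves \eqref{trav} and \eqref{bc}.
\end{Theorem}

The two non-degeneracy assumptions are:
\begin{description}
\item[(N1)] $\lambda(v)>0$.
\item[(N2)] If $v<1$, then \eqref{trav} and \eqref{bc} with $c=\cd$ have
  no solution $b\in C^2(\Sigma)\cap C^1(\overline\Sigma)$ with $v<b<1$ in
  $\Sigma$.
\end{description}
We will apply (N2) only to solutions with $b-v\in H^2_\cd(\Sigma)$, that
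is, to variational waves invading $v$.

From now on all five hypotheses are in force, $c=\cd$, and $\Phi=\Phi_c$.
Since $\Phi[\TT_Ru]=e^{cR}\Phi[u]$, the minimum of $\Phi$ is zero. Thus
$\Phi\ge0$ on $\cH$, and $\Phi$ vanishes exactly on
\[
  \cM=\{0\}\cup\{\TT_R\bar u:R\in\R\}.
\]
Of any two distinct elements of $\cM$, one lies strictly below the other
throughout $\Sigma$. Since $\|\TT_R\bar u\|=e^{cR/2}\|\bar u\|$, the
intersection of $\cM$ with any closed ball of $L^2_c(\Sigma)$ is compact.
In particular, $\cM$ is closed and the distance to $\cM$ is attained.

The operator $\cA=\Delta+c\,\partial_z$ with domain $\cD$ is self-adjoint
in $L^2_c(\Sigma)$. Integration by parts and standard elliptic regularity
give
\begin{equation}\label{ell}
  -\langle\cA w,h\rangle=\langle\nabla w,\nabla h\rangle,\qquad
  \|w\|_{H^2_c(\Sigma)}\le C(\|\cA w\|+\|w\|)
  \qquad(w\in\cD,\ h\in\cH).
\end{equation}
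In the frame moving with speed $c$, problem \eqref{pde}, \eqref{bc} becomes
\begin{equation}\label{flow}
  u_t=F(u),\qquad F(u)=\cA u+f(u).
\end{equation}
This is a globally Lipschitz perturbation of the analytic semigroup
generated by $\cA$. By \cite[Chapter 3]{henry} or
\cite[Chapter 7]{lunardi}, each $u_0\in L^2_c(\Sigma)$ gives rise to a
unique solution
\[
  u\in C([0,\infty);L^2_c(\Sigma))\cap C^1((0,\infty);L^2_c(\Sigma))
  \cap C((0,\infty);\cD),
\]
and $u\in C([0,\infty);\cH)$ if $u_0\in\cH$. For the data considered in
\cite{mn12} this is the classical solution \cite[Proposition 5.1]{mn08}.
We recall its usual properties.

\begin{Proposition}\label{p:flow}
  The flow \eqref{flow} preserves the order of initial data and the bounds
  $0\le u\le1$. For $0<s\le t$,
  \begin{equation}\label{diss}
    \frac{d}{dt}\Phi[u(t)]=-\|u_t(t)\|^2,\qquad
    \|u_t(t)\|\le e^{L(t-s)}\|u_t(s)\| .
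  \end{equation}
\end{Proposition}

\begin{proof}
  Test the difference of the equations for two solutions $u,\tilde u$ with
  $(u-\tilde u)_\pm$. This shows that $e^{-Lt}\|(u-\tilde u)_\pm\|$ is
  non-increasing. Order preservation follows, and so does the inequality
  in \eqref{diss}, on taking $\tilde u(t)=u(t+\tau)$ and letting
  $\tau\to0$. The bound $u\ge0$ follows by comparison with zero, and
  $u\le1$ by testing with $(u-1)_+$ and using (H1). The identity in
  \eqref{diss} is the chain rule for
  $\Phi[u]=-\frac12\langle\cA u,u\rangle+\int_\Sigma e^{cz}V(u)\,dx$.
\end{proof}

By an \emph{equilibrium} we mean a weak solution $b$ of \eqref{trav} and
\eqref{bc} with $0\le b\le1$, not necessarily in $L^2_c(\Sigma)$. By
elliptic regularity, $b\in C^2(\Sigma)\cap C^1(\overline\Sigma)$. The
energy relative to $b$ is
\[
  \Psi_b[h]=\int_\Sigma e^{cz}\Big(\frac12|\nabla h|^2
  +V(b+h)-V(b)+f(b)h\Big)dx,\qquad h\in\cH .
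\]
Note that $\Psi_0=\Phi$. Since $|V(b+h)-V(b)+f(b)h|\le\frac L2h^2$, we have
\begin{equation}\label{quad}
  |\Psi_b[h]|\le\tfrac12\|\nabla h\|^2+\tfrac L2\|h\|^2 .
\end{equation}
If $b$ and $b+w$ are equilibria and $w\in\cH$, then
$\langle\nabla w,\nabla h\rangle=\langle f(b+w)-f(b),h\rangle$ for all
$h\in\cH$. Expanding $|\nabla(w+h)|^2$, we find
\begin{equation}\label{add}
  \Psi_b[w+h]=\Psi_b[w]+\Psi_{b+w}[h] .
\end{equation}
It follows that for all $h\in\cH$
\begin{equation}\label{pos}
  \Psi_a[h]=\Phi[a+h]\ge0\quad(a\in\cM),\qquad
  \Psi_v[h]=\lim_{R\to+\infty}\Psi_{\TT_R\bar u}[h]\ge0,
\end{equation}
where the first statement is \eqref{add} with $b=0$, $w=a$, and the second
holds by dominated convergence.

The next lemma is the only place where (N2) is used. Its proof combines
two known ideas: variational waves have zero energy \cite{m04,lmn}, and
minimizers do not cross (see, e.g., \cite{moser}).

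\begin{Lemma}\label{l:rigid}
  Let $w\in\cD$.
  \begin{enumerate}
  \item[(i)] If $w$ is an equilibrium, then $w\in\cM$.
  \item[(ii)] If $v+w$ is an equilibrium, then $w=0$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Let $b_0=0$ in case (i) and $b_0=v$ in case (ii), and put $b=b_0+w$.
  Since $b_0$ does not depend on $z$, and $w\in H^2_c(\Sigma)$,
  \eqref{add} and \eqref{quad} give
  \[
    (e^{cR}-1)\Psi_{b_0}[w]=\Psi_{b_0}[\TT_Rw]-\Psi_{b_0}[w]
    =\Psi_b[\TT_Rw-w]=O(R^2)\qquad\text{as }R\to0 .
  \]
  Hence $\Psi_{b_0}[w]=0$, which proves (i).

  In case (ii) we now have $\Psi_b[h]=\Psi_v[w+h]\ge0$ for all $h\in\cH$.
  Fix $a=\TT_R\bar u$ and set $k=(a-b)_+$. Since $a\le v$, we have
  $0\le k\le|w|$, so $k\in L^2_c(\Sigma)$. For a compactly supported
  cutoff $\eta(z)$, testing the difference of the equations for $a$ and
  $b$ with $\eta^2k$ gives
  $\|\nabla(\eta k)\|^2=\langle f(a)-f(b),\eta^2k\rangle+\|\eta'k\|^2$.
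  Letting $\eta\uparrow1$ with $\sup|\eta'|\to0$, we obtain $k\in\cH$ and
  $\|\nabla k\|^2=\langle f(a)-f(b),k\rangle$. Where $k>0$ we have $a-k=b$
  and $b+k=a$, so the terms containing $V$ cancel in the sum
  \[
    \Psi_a[-k]+\Psi_b[k]=\|\nabla k\|^2-\langle f(a)-f(b),k\rangle=0 .
  \]
  Both summands are non-negative. Hence $\Phi[a-k]=\Psi_a[-k]=0$, that is,
  $\min(a,b)\in\cM$. If $\min(a,b)\ne a$, then $\min(a,b)<a$ everywhere,
  so $b\in\cM$. This would give $v=b-w\in L^2_c(\Sigma)$, which is false
  because $v$ is positive and independent of $z$. Thus $b\ge\TT_R\bar u$
  for every $R$, and so $b\ge v$.

  Suppose that $w\not\equiv0$. Then $w$ depends on $z$, so $b\not\equiv1$.
  The strong maximum principle, applied to $b-v$ and $1-b$, yields
  $v<b<1$ in $\Sigma$. This contradicts (N2).
\end{proof}

\section{A gradient inequality in $L^2_\cd(\Sigma)$}\label{s:ineq}

In this section we show that the residual $F(u)$ controls both the
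distance of $u$ from $\cM$ and the energy of $u$.

\begin{Theorem}\label{t:ineq}
  There are $C>0$ and $\sigma>0$ such that every $u\in\cD$ with
  $0\le u\le1$ satisfies
  \begin{align}
    \dist(u,\cM)&\le C\|F(u)\|,\label{eb}\\
    2\sigma\,\Phi[u]&\le\|F(u)\|^2.\label{pl}
  \end{align}
\end{Theorem}

We first need the spectral gap of the quadratic form
\[
  Q_a[w]=\int_\Sigma e^{cz}\big(|\nabla w|^2-f_u(a,y)w^2\big)dx,
  \qquad a\in\cM,\ w\in\cH .
\]

\begin{Lemma}\label{l:gap}
  There is $K>0$ such that $Q_a[w]\ge K\|w\|^2$ for all $a\in\cM$ and all
  $w\in\cH$ with $\langle w,a_z\rangle=0$.
\end{Lemma}

\begin{proof}
  By (H3) and (N1), the number $\kappa$ defined by
  $2\kappa=\frac{c^2}4+\min\{\lambda(0),\lambda(v)\}$ is positive.
  Integration by parts gives
  $\|w_z\|^2-\frac{c^2}4\|w\|^2=\|w_z+\frac c2w\|^2\ge0$. Using the
  definition of $\lambda$ on each cross-section, we get
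  \[
    Q_a[w]\ge\int_\Sigma e^{cz}
    \Big(\frac{c^2}4+\lambda(a(\cdot,z))\Big)w^2dx .
  \]
  This settles the case $a=0$. By translation, it remains to consider
  $a=\bar u$. We have $\lambda\ge-L$, and $\lambda(\bar u(\cdot,z))$ tends
  to $\lambda(0)$ as $z\to+\infty$ and to $\lambda(v)$ as $z\to-\infty$.
  So for some $\ell>0$
  \begin{equation}\label{ends}
    Q_{\bar u}[w]\ge\kappa\|w\|^2
    -C\int_{\Omega\times(-\ell,\ell)}e^{cz}w^2dx .
  \end{equation}
  Also,
  $Q_{\bar u}[w]=\lim_{\varepsilon\to0}2\varepsilon^{-2}
  \Psi_{\bar u}[\varepsilon w]\ge0$ by dominated convergence and
  \eqref{pos}. In particular, $Q_{\bar u}$ is convex, hence weakly lower
  semicontinuous on $\cH$.

  If the lemma fails, there are $w_j$ orthogonal to $\bar u_z$ with
  $\|w_j\|=1$ and $Q_{\bar u}[w_j]\to0$. A subsequence converges weakly in
  $\cH$ to some $w$, with $\langle w,\bar u_z\rangle=0$ and
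  $Q_{\bar u}[w]=0$. By \eqref{ends} and Rellich's theorem, $w\ne0$. Since
  $Q_{\bar u}[w_+]+Q_{\bar u}[w_-]=0$, both $w_+$ and $w_-$ minimize
  $Q_{\bar u}$, so they solve $\cA w_\pm+f_u(\bar u)w_\pm=0$ weakly. By
  Harnack's inequality \cite[Theorem 8.20]{gt}, each is either zero or
  positive throughout $\Sigma$. Thus $w$ has one sign and cannot be
  orthogonal to $\bar u_z<0$.
\end{proof}

\begin{Remark}\label{r:N1}
  Hypothesis (N1) was used only to ensure that $c^2+4\lambda(v)>0$, and it
  is not used again. Since $\lambda(v)\ge0$ always holds
  \cite[Theorem 3.3(iv)]{mn08}, all our results remain true without (N1).
\end{Remark}

\begin{proof}[Proof of Theorem \ref{t:ineq}]
  Suppose that \eqref{eb} fails. Then there are $u_j\in\cD$ with
  $0\le u_j\le1$ and $\|F(u_j)\|<j^{-1}\dist(u_j,\cM)$. The shift $\TT_R$
  multiplies both sides by $e^{cR/2}$, so we may assume that
  $\dist(u_j,\cM)=1$. Let $a_j\in\cM$ be a nearest point to $u_j$, and let
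  $w_j=u_j-a_j$. Then
  \[
    \|w_j\|=1,\qquad|w_j|\le1,\qquad\langle w_j,\partial_za_j\rangle=0,
  \]
  the last because $R\mapsto\|u_j-\TT_Ra_j\|^2$ is smallest at $R=0$.
  Moreover,
  \begin{equation}\label{wj}
    \cA w_j+f(a_j+w_j)-f(a_j)=F(u_j)\to0\qquad\text{in }L^2_c(\Sigma).
  \end{equation}
  By \eqref{ell}, the sequence $w_j$ is bounded in $H^2_c(\Sigma)$. Along
  a subsequence, $w_j\to w\in\cD$ weakly in $H^2_c(\Sigma)$ and almost
  everywhere. Along a further subsequence, $a_j\to a$ pointwise, where
  either $a=v$ (the shifts tend to $+\infty$), or $a\in\cM$ and
  $\|a_j-a\|\to0$. Passing to the limit in \eqref{wj}, we see that $a+w$
  is an equilibrium.

  We claim that $w=0$. If $a=v$, this is Lemma \ref{l:rigid}(ii). If
  $a\in\cM$, then $a+w\in\cM$ by Lemma \ref{l:rigid}(i). Therefore
  \[
    1\le\|u_j-(a+w)\|^2=\|w_j-w\|^2+o(1)=1-\|w\|^2+o(1),
  \]
  and again $w=0$.

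  Choose $p\in(2,2+\gamma]$ such that $H^1(\Sigma)$ embeds into
  $L^p(\Sigma)$. Testing \eqref{wj} with $w_j$, and using Lemma
  \ref{l:gap}, (H2) and $|w_j|\le1$, we obtain
  \begin{equation}\label{contra}
    \begin{aligned}
      K\le Q_{a_j}[w_j]
      &=\langle f(a_j+w_j)-f(a_j)-f_u(a_j)w_j,\,w_j\rangle+o(1)\\
      &\le C\int_\Sigma e^{cz}|w_j|^p\,dx+o(1).
    \end{aligned}
  \end{equation}
  Split the last integral at $z=\ell$. The part over $\{z<\ell\}$ tends to
  zero by dominated convergence, since $e^{cz}$ is integrable there. As
  $e^{cz/2}w_j$ is bounded in $H^1(\Sigma)$, the other part satisfies
  \[
    \int_{\{z>\ell\}}e^{cz}|w_j|^p\,dx
    \le e^{-(p-2)c\ell/2}\int_\Sigma|e^{cz/2}w_j|^p\,dx
    \le Ce^{-(p-2)c\ell/2}.
  \]
  Letting $j\to\infty$ and then $\ell\to\infty$ contradicts
  \eqref{contra}. This proves \eqref{eb}.

  To deduce \eqref{pl}, let $a\in\cM$ be nearest to $u$ and put $w=u-a$.
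  Testing the equation $\cA w+f(u)-f(a)=F(u)$ with $w$ gives
  $\|\nabla w\|^2\le\|F(u)\|\,\|w\|+L\|w\|^2$. Hence, by \eqref{pos},
  \eqref{quad} and \eqref{eb},
  \[
    \Phi[u]=\Psi_a[w]\le\tfrac12\|F(u)\|\,\|w\|+L\|w\|^2
    \le C\|F(u)\|^2 .\qedhere
  \]
\end{proof}

\section{Proof of the main result}\label{s:proof}

We work in the moving frame. Let $u$ solve \eqref{flow} with
$u_0\in L^2_c(\Sigma)$ and $0\le u_0\le1$. Fix $t_0>0$, and take $\sigma$
from Theorem \ref{t:ineq}. There are three steps, and \eqref{front} enters
only in the third.

\paragraph{Step 1.} We show that $u(t)$ converges in $L^2_c(\Sigma)$. Put
$\phi(t)=\Phi[u(t)]$. By \eqref{diss} and \eqref{pl},
$\phi'=-\|u_t\|^2\le-2\sigma\phi$, so $e^{2\sigma t}\phi(t)$ is
non-increasing. As long as $\phi>0$,
\[
  -\frac{d}{dt}\sqrt\phi=\frac{\|u_t\|^2}{2\sqrt\phi}
  \ge\sqrt{\frac\sigma2}\,\|u_t\|,
\]
and if $\phi$ reaches zero, then $u$ is stationary afterwards.
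Consequently, $u(t)$ has a limit $u_\infty$ in $L^2_c(\Sigma)$, and
\begin{equation}\label{length}
  \|u(t)-u_\infty\|\le\int_t^\infty\|u_t(s)\|\,ds
  \le\sqrt{\frac{2\phi(t)}\sigma}\qquad\text{for all }t>0 .
\end{equation}
The right-hand side is at most $Ce^{-\sigma t}$ for $t\ge t_0/2$. If
$u_0\in\cH$, then \eqref{length} holds at $t=0$ as well, by continuity.

\paragraph{Step 2.} We identify the limit and improve the norm. Let
$\tau=t_0/2$. For $t\ge t_0$, \eqref{diss} and \eqref{length} give
\[
  \|F(u(t))\|=\|u_t(t)\|
  \le\frac{e^{L\tau}}\tau\int_{t-\tau}^t\|u_t(s)\|\,ds
  \le Ce^{-\sigma t}.
\]
Since $\cM$ is closed, \eqref{eb} shows that $u_\infty\in\cM$. Thus
$\cA(u-u_\infty)=u_t-f(u)+f(u_\infty)$, and \eqref{ell} yields
\begin{equation}\label{H2}
  \|u(t)-u_\infty\|_{H^2_c(\Sigma)}\le Ce^{-\sigma t}
  \qquad\text{for all }t\ge t_0 .
\end{equation}
This proves Corollary \ref{c:all}.

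\paragraph{Step 3.} We choose $\alpha$ so that \eqref{front} forces
$u_\infty\ne0$. Let $g=(\bar u-2\alpha)_+\in\cH$. As $\alpha\to0$ we have
$g\to\bar u$ in $\cH$, and so $\Phi[g]=\Psi_{\bar u}[g-\bar u]\to0$. Fix
$\alpha>0$ such that $2\Phi[g]<\sigma\|g\|^2$; this choice does not involve
$u_0$. Let $g_\infty\in\cM$ be the limit of the solution starting from $g$.
By \eqref{length} at $t=0$ we have $\|g-g_\infty\|<\|g\|$, so
$g_\infty\ne0$.

If $u_0$ satisfies \eqref{front}, there is $z_0$ such that
$u_0\ge v-2\alpha$ for $z\le z_0$. Take $R$ so negative that
$\TT_R\bar u\le2\alpha$ for $z\ge z_0$. Then $\TT_Rg$ vanishes for
$z\ge z_0$ and is at most $(v-2\alpha)_+$ everywhere, so $\TT_Rg\le u_0$ in
$\Sigma$. The flow preserves order and commutes with shifts, whence
$u_\infty\ge\TT_Rg_\infty>0$. Therefore $u_\infty=\TT_{-R_\infty}\bar u$
for some $R_\infty\in\R$. The solution of \eqref{pde} is $\TT_{ct}u(t)$, so
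applying $\TT_{R_\infty}$ in \eqref{H2} gives \eqref{conv}. Theorem
\ref{t:main} is proved.\qed

\end{document}
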